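\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf Interstitial pairs, compensation and bounds on the Curie temperature of diluted semiconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Curie temperature of compensated (Ga,Mn)As is usually calculated after deleting every pair formed by an interstitial and a substitutional Mn. We keep the pairs and bound $T_C$ from both sides within the self-consistent local RPA, for ferromagnetic exchange integrals of any shape and range. The bounds follow from an exact property of the local RPA equations: every local magnetization is concave in the squared moment of each site. We prove that dilution lowers $T_C$ at least in proportion to the number of spins removed, and that deleting the pairs always underestimates $T_C$. A pair counts for at least a fraction $w(T)$ of an active ion, which we give in closed form. For as-grown samples the guaranteed correction ranges from under 1\% to about 40\%, depending on which published pair parameters are used. The bounds also bracket the interstitial density when anti-sites are present as well.
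\end{abstract}
\maketitle

In III-V diluted magnetic semiconductors one dopant supplies both the local moments and the holes that couple them. A defect that removes either will change the Curie temperature. This is why annealing (Ga,Mn)As, which increases the hole density $n_h$, can raise $T_C$ so strongly \cite{Edmonds}.

Two double donors are held responsible for the compensation. An As anti-site only removes holes. A Mn interstitial also binds antiferromagnetically to a substitutional Mn \cite{Blinowski,Masek}. Let $x$, $x_I$ and $x_{\rm As}$ be the densities of all Mn, of interstitials and of anti-sites. The densities of substitutional Mn, of unpaired Mn and of holes are then
\begin{gather}
x_s=x-x_I,\qquad x_{\rm eff}=x-2x_I,\nonumber\\
n_h=x-3x_I-2x_{\rm As}.\label{count}
\end{gather}

Bouzerar, Ziman and Kudrnovsk\'y \cite{BZK} examined the two defects separately, combining ab initio exchange integrals with the self-consistent local random phase approximation (RPA) \cite{EPL,Review}. Anti-sites could not account for the measured $T_C$. Interstitials could, once each pair was deleted as an inert singlet. Their result for weak compensation is summarized by
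\begin{equation}
T_C\approx 649\,{\rm K}\,(x_{\rm eff}-0.0088)^{1/2}.\label{sqrt}
\end{equation}
Deleting the pairs has remained the standard rule \cite{Jungwirth,Kudrnovsky,Kokurin}. To our knowledge its error has not been bounded, and it need not be small. A singlet is polarizable if its two members couple differently to the holes, and the size of that difference is disputed \cite{Blinowski,Masek,RMP}. The gap to the triplet may also be no larger than $T_C$ \cite{Masek}.

What is $T_C$ when the pairs are kept? Fix the exchange integrals at their values in the sample, and let $T_0(z)$ be the local RPA Curie temperature of a random alloy with these integrals and concentration $z$. The rule of ref.~\cite{BZK} is $T_C=T_0(x_{\rm eff})$. We shall find that a pair has a squared moment $w$ relative to a free ion, given by Eq.~(\ref{w}) at $T=T_C$. Our main result is that, for $w\le1$ and
\begin{equation}
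x^*=x_{\rm eff}+w\,x_I ,
\end{equation}
the Curie temperature obeys
\begin{equation}
\frac{x^*}{x_{\rm eff}}\,T_0(x_{\rm eff})\le T_0(x^*)\le T_C\le\frac{x^*}{x_s}\,T_0(x_s).
\label{main}
\end{equation}
This holds for any non-negative summable exchange, with no expansion in the concentration or in the inverse range. It is an exact statement about the local RPA, extended to pairs as described below. The strategy of combining concavity with Jensen's inequality goes back to work on the bond-disordered Ising model \cite{Falk}. The new element is concavity in the squared moment of a site, for the self-consistent equations of a Heisenberg magnet.

We start from the effective classical Hamiltonian
\begin{equation}
H=-\sum_{i<j}J_{ij}\,{\bf s}_i\cdot{\bf s}_j-h\sum_i s_i^z ,\qquad |{\bf s}_i|^2=q_i ,
\end{equation}
on the cation lattice, with $k_B=1$. Here $J_{ij}=J({\bf r}_i-{\bf r}_j)\ge0$, $J_0=\sum_jJ_{ij}<\infty$ and $h>0$. An unpaired Mn has $q_i=1$ and a non-magnetic site has $q_i=0$. Let $V$ be the set of sites with $q_i>0$ in a finite box, and write $m_i=\langle s_i^z\rangle$. We represent the field by an extra site $g$ with $m_g=1$, and put $K_{ij}=J_{ij}/3T$ and $K_{ig}=h/3T$.

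In the local RPA the static transverse susceptibility is $G/3T$, where
\begin{equation}
(G^{-1})_{ij}=\frac{\delta_{ij}}{m_i}\sum_{k\in V\cup\{g\}}K_{ik}m_k-K_{ij},\qquad i,j\in V .
\label{G}
\end{equation}
The equations are closed by Callen's formula \cite{Callen}. For classical spins it reads $G_{ii}=q_i\psi(m_i/\sqrt{q_i})$, with $\psi(v)=3v/{\cal L}^{-1}(v)$ and ${\cal L}$ the Langevin function. As $m\to0$ this becomes $G_{ii}=q_i$, which is the usual equation for $T_C$ \cite{EPL,Review}. We shall work with the simpler closure
\begin{equation}
m_i^2+G_{ii}=q_i ,\label{closure}
\end{equation}
and show below that it has exactly the same $T_C$. Equation (\ref{closure}) is the spherical model with one constraint per site \cite{Knops,BrayMoore}.

A solution can be built by covariance selection \cite{Dempster}. Maximize
\begin{equation}
\Phi(Q)=\tfrac12\ln\det Q+\sum_{k<l}K_{kl}Q_{kl}
\end{equation}
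over positive definite matrices on $V\cup\{g\}$ with $Q_{ii}=q_i$ and $Q_{gg}=1$. The domain is bounded and convex, and $\Phi$ is strictly concave and tends to $-\infty$ on its boundary. There is therefore a unique maximizer, smooth in $K$ and $q$. Its inverse $P=Q^{-1}$ satisfies $P_{kl}=-K_{kl}$ for $k\ne l$. Since $P$ is positive definite and irreducible, with non-positive off-diagonal entries, all entries of $Q$ are positive.

Put $m_i=Q_{ig}$. The equations $(PQ)_{ig}=0$ identify the $V$ block of $P$ with the matrix (\ref{G}). Block inversion then gives $Q_{ij}=m_im_j+G_{ij}$, whose diagonal is Eq.~(\ref{closure}). Changing $q_i$ is equivalent to rescaling the couplings of site $i$ by $\sqrt{q_i}$, so the solution is continuous down to $q_i=0$, where that site decouples.

The matrix $m_i(G^{-1})_{ij}m_j$ is the Laplacian, grounded at $g$, of a network with conductances $c_{kl}=K_{kl}m_km_l$. If $R_a$ is the resistance between $a$ and $g$, then $G_{aa}=m_a^2R_a$, and Eq.~(\ref{closure}) becomes
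\begin{equation}
m_a^2(1+R_a)=q_a .\label{res}
\end{equation}

This form gives a {\it comparison principle}. Suppose that $m>0$ satisfies Eq.~(\ref{res}) with $\le$ in place of equality. Suppose that $\tilde m>0$ satisfies it with $\ge$, for data $\tilde K\ge K$, $\tilde q\ge q$ and $\tilde V\supset V$. Then $m\le\tilde m$. Otherwise $\lambda=\max_i m_i/\tilde m_i$ exceeds 1, and is attained at some site $a$. We have $c\le\lambda^2\tilde c$, so $R_a\ge\tilde R_a/\lambda^2$ by Rayleigh's monotonicity law. Hence
\[
q_a\ge m_a^2(1+R_a)\ge\tilde m_a^2(\lambda^2+\tilde R_a)>\tilde q_a ,
\]
a contradiction.

In particular the positive solution is unique, and it is non-decreasing in the couplings, the moments, the field and the box. For independent, identically distributed $q_i$ we may thus define $M(T)$ by averaging $m_i$ over the disorder, letting the box grow, and then letting $h\to0$. The Curie temperature $T_C[q]$ is the supremum of the temperatures at which $M>0$. The equations are invariant under $(q,T,h,m)\to(pq,pT,\sqrt p\,h,\sqrt p\,m)$, so
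\begin{equation}
T_C[pq]=p\,T_C[q].\label{scale}
\end{equation}

We can now compare the two closures. The function $[1-\psi(v)]/v^2$ is continuous and positive on $[0,1]$, with the value $3/5$ at $v=0$. It therefore lies between two constants $b_\pm>0$, and any positive solution $m^C$ of Callen's equations obeys
\[
b_-(m^C_i)^2+G_{ii}\le q_i\le b_+(m^C_i)^2+G_{ii}.
\]
Since $G$ is unchanged when $m$ and $h$ are scaled together, the comparison principle gives
\[
m(\sqrt{b_+}\,h)/\sqrt{b_+}\le m^C(h)\le m(\sqrt{b_-}\,h)/\sqrt{b_-}
\]
in every box. The two spontaneous magnetizations thus vanish at the same temperature.

We come to the central property: {\it for all sites $a$ and $i$, the solution $m_a$ of Eq.~(\ref{closure}) is a concave function of $q_i$.} Let a prime denote $\partial/\partial q_i$. Only the diagonal of $P$ varies, so $P'=-\tau$ with $\tau={\rm diag}(t_k)$, and
\begin{equation}
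Q'=Q\tau Q,\qquad Q''=2Q\tau Q\tau Q+Q\tau'Q .\label{derivs}
\end{equation}

First we need the signs of the $t_k$. The comparison principle uses only that the network is connected. After rescaling one row and column of $Q$, any site $k\neq i$ can therefore play the part of $g$, which shows that $Q'_{kl}\ge0$ for all $l$. The identity $(PQ)_{kk}=1$ reads $P_{kk}Q_{kk}=1+\sum_{l\neq k}K_{kl}Q_{kl}$, and $Q_{kk}$ is fixed. Hence
\begin{equation}
t_k\le0\quad\hbox{for all }k\ne i,\hbox{ including }k=g.\label{sign}
\end{equation}
The diagonal of $Q'=Q\tau Q$ shows that $t_k=D_{ki}$, where $D$ is the inverse of the matrix $Q\circ Q$ with entries $Q_{kl}^2$. Equation (\ref{sign}) thus recovers a known property of inverse M-matrices \cite{Chen}.

Next we regard $Q''$ as a linear response. It has zero diagonal, so $Q+\epsilon Q''$ is the maximizer for the same moments and for couplings $K+\epsilon B+O(\epsilon^2)$. By Eq.~(\ref{derivs}),
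\[
B_{kl}=(PQ''P)_{kl}=2t_kQ_{kl}t_l\qquad(k\ne l).
\]
Equation (\ref{res}) is an algebraic identity, valid for small $\epsilon$ whatever the signs of these couplings. Put $y_k=m_k''/m_k$, with $y_g=0$. To first order in $\epsilon$ the conductances change by $\delta c_{kl}=c_{kl}(y_k+y_l)+B_{kl}m_km_l$.

Let $\phi$ be the potential of a unit current from $a$ to $g$. Then $R_a=\sum_{k<l}c_{kl}(\phi_k-\phi_l)^2$ and $\delta R_a=-\sum_{k<l}\delta c_{kl}(\phi_k-\phi_l)^2$. Differentiating Eq.~(\ref{res}) gives
\begin{equation}
2y_a(1+R_a)=\sum_{k<l}c_{kl}(y_k+y_l)(\phi_k-\phi_l)^2+{\cal E}(\phi),
\label{lin}
\end{equation}
where ${\cal E}(f)=\sum_{k<l}B_{kl}m_km_l(f_k-f_l)^2$.

Although $B$ has entries of both signs, ${\cal E}$ is never positive. To see this, put $u_k=t_km_k$ and note that $(Qu)_k=(Q\tau Q)_{kg}=m_k'\ge0$. Then
\begin{align}
{\cal E}(f)&=\sum_{k,l}u_kQ_{kl}u_l(f_k-f_l)^2\nonumber\\
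&=2\sum_ku_km_k'f_k^2-2\sum_{k,l}u_kf_k\,Q_{kl}\,u_lf_l .\label{form}
\end{align}
Adding a constant to $f$ does not change ${\cal E}$, so we may take $f_i=0$. This removes the only term of the first sum that can be positive, by Eq.~(\ref{sign}). The second sum is non-negative because $Q$ is positive definite. Thus ${\cal E}\le0$.

Finally, choose $a$ to maximize $y_a$, and suppose $y_a>0$. The sum in Eq.~(\ref{lin}) is at most $2y_aR_a$, so $2y_a\le{\cal E}(\phi)\le0$, a contradiction. Hence $m_a''\le0$ at every site, as claimed.

Now let $q$ and $\tilde q$ be two distributions of independent squared moments, and denote the disorder average by a bar. Replacing $q_i$ by $\tilde q_i$ one site at a time in a finite box, and then taking the limits, we obtain
\begin{equation}
T_C[q]\le T_C[\tilde q]\quad\hbox{if}\quad\overline{F(q)}\le\overline{F(\tilde q)}\label{order}
\end{equation}
for every continuous, non-decreasing, concave $F$. At a given mean squared moment, spreading out the distribution can only lower $T_C$.

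We first apply this to a sample compensated by anti-sites, which contains no pairs. For $z\le z'\le1$ and $p=z/z'$, concavity gives $pF(1)+(1-p)F(0)\le F(p)$. An alloy with a density $z$ of unit moments therefore has a $T_C$ no higher than one with a density $z'$ of squared moments $p$. With Eq.~(\ref{scale}),
\begin{equation}
\frac{T_0(z)}{z}\le\frac{T_0(z')}{z'}\qquad(z\le z').\label{dilution}
\end{equation}
Taking $z'=1$ shows that the virtual crystal RPA is always an upper bound.

Equation (\ref{dilution}) also restricts the use of Eq.~(\ref{sqrt}), for which $T_C/x_{\rm eff}$ decreases above $x_{\rm eff}=0.0176$. That formula gives 157~K at 0.067 and 105~K at 0.035, whereas dilution at fixed ferromagnetic exchange could leave at most 82~K. There is no conflict with ref.~\cite{BZK}, where the integrals are recalculated at each concentration. It follows, however, that the square root cannot come from dilution alone.

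Let us now include the interstitials. A pair consists of two spins $S=5/2$ with energy $\Delta\,{\bf S}_1\cdot{\bf S}_2$, where $\Delta>0$. We take the hole-mediated couplings of the interstitial ${\bf S}_2$ to be $\eta$ times those of its partner. In units where a free ion has susceptibility $1/3T$, the pair then enters $H$ through
\[
{\bf s}=\frac{(1+\eta){\bf L}+(1-\eta){\bf d}}{2\sqrt{S(S+1)}},
\]
with ${\bf L}={\bf S}_1+{\bf S}_2$ and ${\bf d}={\bf S}_1-{\bf S}_2$. Ma\v{s}ek and M\'aca \cite{Masek} pointed out that a pair with small $\eta$ should still polarize the holes.

The condition $G_{ii}=q_i$ says that, at $T_C$, the on-site susceptibility equals that of the isolated site. We impose the same condition on a pair, so that it has $q_i=w(T)=3T\chi$, where $\chi$ is the static susceptibility of $s^z$ in the isolated pair. This is the one approximation that we add to the local RPA. By the comparison principle, the lower bounds on $T_C$ survive under any closure with $m_i^2+G_{ii}\ge w$. That includes the ordinary RPA choice $(G^{-1})_{ii}=1/w$.

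The pair levels are $E_L=\Delta L(L+1)/2$ for $L=0,\dots,2S$, with $Z=\sum_L(2L+1)e^{-E_L/T}$. The conserved ${\bf L}$ has susceptibility $\langle L(L+1)\rangle/3T$. The operator ${\bf d}$ connects only neighbouring multiplets, so there is no cross term. Its matrix elements satisfy
\[
\sum_\mu|\langle L{+}1,\mu|d^z|L,\mu\rangle|^2=\tfrac13(L+1)\,a_L ,
\]
with $a_L=(2S+1)^2-(L+1)^2$. Since $E_{L+1}-E_L=\Delta(L+1)$, its Van Vleck susceptibility is
\begin{align*}
\chi_d&=\frac{2}{3\Delta Z}\sum_{L=0}^{2S-1}a_L\left(e^{-E_L/T}-e^{-E_{L+1}/T}\right)\\
&=\frac{2}{3\Delta}\left[\frac{(2S+1)^2}{Z}-1\right],
\end{align*}
where we have summed by parts. Therefore
\begin{align}
w(T)={}&\frac{(1+\eta)^2\langle L(L+1)\rangle}{4S(S+1)}\nonumber\\
&+\frac{(1-\eta)^2\,T}{2\Delta S(S+1)}\left[\frac{(2S+1)^2}{Z}-1\right].\label{w}
\end{align}
For $T\ll\Delta$ we have $w\simeq2(1-\eta)^2T/\Delta$. Unless $\eta=1$, this is only linearly small, even when the pair is a singlet with probability exponentially close to one.

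We place the defects at random. Each site independently has $q=1$ with probability $x_{\rm eff}$, $q=w$ with probability $x_I$, and $q=0$ otherwise. Let $\Theta(w)$ be the Curie temperature at fixed $w$. Monotonicity and Eq.~(\ref{scale}) give $\Theta(w)\le\Theta(\lambda w)\le\lambda\Theta(w)$ for $\lambda\ge1$, so $\Theta$ is continuous for $w>0$. The highest ordering temperature of the sample, if non-zero, therefore satisfies $T_C=\Theta(w(T_C))$.

For concave $F$ and $w\le1$,
\begin{gather*}
wF(1)+(1-w)F(0)\le F(w),\\
x_{\rm eff}F(1)+x_IF(w)\le x_sF(x^*/x_s).
\end{gather*}
By Eq.~(\ref{order}), the first line gives $T_0(x^*)\le\Theta(w)$. The second, together with Eq.~(\ref{scale}), gives $\Theta(w)\le(x^*/x_s)T_0(x_s)$. The remaining inequality of Eq.~(\ref{main}) is Eq.~(\ref{dilution}), and the proof is complete. All the bounds coincide when $T_0(z)\propto z$, as in the mean-field limit.

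For small $w$ a different upper bound is useful. Suppose that $\sum_k\tilde J_{ik}\tilde J_{kj}\le\kappa\tilde J_{ij}$ for all $i,j$, where $\tilde J$ is $J$ with some constant non-negative diagonal. Summing over $j$ shows that $J_0\le\kappa$. A finite $\kappa$ exists, for instance, if $J(r)$ is comparable to $r^{-\alpha}e^{-r/\ell}$ with $\alpha>3$. We claim that
\begin{equation}
T_C\le T_0(x_{\rm eff})+\frac{\kappa\bar w}{3},\qquad\bar w=\frac{w\,x_I}{1-x_{\rm eff}} .\label{upper}
\end{equation}

By Eq.~(\ref{order}), $\Theta$ can only rise if every site without an unpaired Mn is given $q=\bar w$. Call these the background sites, and let $T$ exceed the right side of Eq.~(\ref{upper}). Restricting $Q$ to the unpaired Mn and $g$ replaces $P$ by its Schur complement. Each background site $b$ has $P_{bb}\ge1/Q_{bb}=1/\bar w$. Expanding the inverse of the background block in its off-diagonal part therefore bounds the new couplings by
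\[
\sum_{n\ge0}\bar w^n\Big(\frac{J}{3T}\Big)^{n+1}_{ij}\le\frac{J_{ij}}{3T-\kappa\bar w}\qquad(i\neq j),
\]
and the new couplings to $g$ by $h/(3T-\kappa\bar w)$.

By comparison, the unpaired Mn are no more magnetized than in the alloy without pairs at temperature $T-\kappa\bar w/3$, which is paramagnetic. The background obeys $m_b\le\bar w(h+\sum_jJ_{bj}m_j)/3T$. Averaging and letting $h\to0$ gives $M\le(\bar wJ_0/3T)M$, so $M=0$. This proves Eq.~(\ref{upper}). With Eq.~(\ref{main}), it shows that for such couplings the error of the deletion rule is exactly of first order in $wx_I$, provided $T_0(x_{\rm eff})>0$.

The first bound in Eq.~(\ref{main}) says that $T_C$ exceeds the value of ref.~\cite{BZK} by at least the fraction $wx_I/x_{\rm eff}$. No knowledge of $J(r)$ is needed to evaluate it. Table I does so for the as-grown composition of that work. We use its value $\Delta=320$~K and also a quarter of it, the reduction recommended in ref.~\cite{Masek}. The tight-binding analysis of ref.~\cite{Blinowski} gives $\eta\approx0$, whereas ref.~\cite{Masek} gives $\eta\approx0.8$ to 1. Deletion can be accurate to a few per cent only when $\Delta$ is large {\it and} $\eta$ is close to 1.

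\begin{table}[tbp]
\caption{Pair weight from Eq.~(\ref{w}), and the minimum excess of $T_C$ over $T_0(x_{\rm eff})$, for $x_{\rm eff}=0.035$, $x_I=0.016$ and an illustrative $T_C=80$~K.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\Delta$ (K)&$\eta$&$w$&minimum excess\\ \hline
320&0&0.476&21\%\\
320&0.8&0.029&1.3\%\\
320&1&0.012&0.5\%\\
80&0&0.858&39\%\\
80&0.8&0.185&8.4\%\\
80&1&0.189&8.6\%
\end{tabular}
\end{ruledtabular}
\end{table}

The same bounds apply when both defects are present. Suppose that $x$ and $n_h$ are known and determine the exchange integrals. Compensation by anti-sites alone would give $T_0(x)$. With interstitials, Eqs.~(\ref{main}) and (\ref{dilution}) give
\begin{equation}
\frac{T_C}{T_0(x)}\le1-(2-w)\frac{x_I}{x}.\label{two}
\end{equation}
The greater damage done by interstitials, found numerically in ref.~\cite{BZK}, is thus a general property of the theory. Conversely, given a measured $T_C$, let $\hat x=\sup\{z:T_0(z)\le T_C\}$. Equation (\ref{main}) requires $x^*\le\hat x$, and so
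\begin{equation}
\frac{x-\hat x}{2-w}\le x_I\le\frac{x}{2-w}\left[1-\frac{T_C}{T_0(x)}\right].\label{bracket}
\end{equation}
Equation (\ref{count}) then brackets $x_{\rm As}$. Neither defect has to be assumed dominant.

The sign (\ref{sign}) also fixes the direction of the first correction to Eq.~(\ref{closure}). Absorb the moments into $K$, and give the $n$ unit spins of a finite sample, including $g$, a number $N$ of components. Take the weight $\exp(N\sum_{k<l}K_{kl}\,{\bf s}_k\cdot{\bf s}_l)$, so that $N=3$ is the Heisenberg model. For $N\ge n$ the Gram matrix $\Gamma$ of the spins has density proportional to $(\det\Gamma)^{-(n+1)/2}e^{N\Phi(\Gamma)}$, which concentrates at $Q$ as $N\to\infty$.

The Hessian of $-\Phi$ at $Q$ is the map $X\mapsto PXP$, restricted to symmetric $X$ with zero diagonal. By Jacobi's identity for complementary minors, its determinant is proportional to $(\det P)^{n+1}\det(Q\circ Q)$. Laplace's method then gives the usual one-loop form \cite{Ma},
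\[
\ln Z_N=N\Phi(Q)-\tfrac12\ln\det(Q\circ Q)+{\rm const}+O(1/N).
\]
We differentiate with respect to $K_{ag}$ and use the symmetry $\partial Q_{kl}/\partial K_{ag}=\partial m_a/\partial K_{kl}$ to obtain
\begin{equation}
m_a^{(N)}=m_a-\frac2N\sum_{k<l}Q_{kl}D_{kl}\frac{\partial m_a}{\partial K_{kl}}+O(N^{-2}).
\end{equation}
Since $D_{kl}\le0$ and $\partial m_a/\partial K_{kl}\ge0$, the correction is non-negative at every site of every sample. We do not control the remainder at $N=3$ or in the thermodynamic limit. This is therefore an indication, and not a proof, that the local RPA underestimates the exact $T_C$.

In conclusion, we have replaced the deletion of interstitial pairs by two-sided bounds on the Curie temperature. They use only the curve $T_0(z)$ of the alloy without pairs and the explicit weight $w(T)$. The established result is the first of a chain of lower bounds, and it improves on replacing $x_{\rm eff}$ by $x_{\rm eff}+w(T_C)x_I$ at fixed exchange integrals. The proofs require $J_{ij}\ge0$. They do not cover the strongly compensated regime where antiferromagnetic superexchange between substitutional ions frustrates the order \cite{BZK}, nor any negative tail of the ab initio integrals. We have also left out complexes larger than pairs, and we have not fitted any data. Since Eq.~(\ref{order}) holds for any distribution of independent moments, it applies equally to co-doped and mixed-valence ferromagnets whose couplings share one spatial form.

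\end{document}
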